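\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\qed}{\hfill $\square$}
\newcommand{\proof}{\noindent\textit{Proof: }}

\begin{document}
\title{A short proof that the sizes of large clusters\\ in $2D$ critical percolation are far apart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In critical bond percolation on a $2n\times 2n$ box of the square lattice, the largest open
clusters have of order $n^2\pi(n)$ vertices, where $\pi(n)$ is the one-arm probability.
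Van den Berg and Conijn \cite{BC13}, confirming a conjecture of J\'arai \cite{J03}, showed that
the gaps between their sizes have this order too.

We give a simpler proof. It rests on estimating a single covariance in two ways, by the FKG
inequality and by Cauchy--Schwarz. It involves no conditioning on circuits or lowest crossings,
no theorem on concentration functions, and no earlier result on cluster sizes.
\end{abstract}

\begin{center}
{\small {\it 2020 Mathematics Subject Classification.} 60K35.}
\end{center}

\section{Introduction and statement of main results}

Let each edge of $\Z^2$ be open with the critical probability $1/2$, independently of the other
edges; see \cite{G99} for the basic theory. Put $\Lambda_n=[-n,n]^2\cap\Z^2$,
$\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$ and $\Lambda_n(z)=z+\Lambda_n$. With
$\leftrightarrow$ denoting connection by an open path, set
\[
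 \pi(n)=\prob(0\leftrightarrow\partial\Lambda_n),\qquad s(n)=n^2\pi(n).
\]
The \emph{clusters} of a finite set $V\subset\Z^2$ are the vertex sets of the components of the
graph formed by $V$ and the open edges with both endpoints in $V$. We list the clusters of
$\Lambda_n$ as $\cC_n^{(1)},\cC_n^{(2)},\dots$ by decreasing size (number of vertices), breaking
ties by a fixed rule and continuing the list with empty sets.

Borgs, Chayes, Kesten and Spencer \cite{BCKS99,BCKS01} found that each $|\cC_n^{(i)}|$ is of order
$s(n)$. J\'arai \cite{J03} obtained a lower bound of order $\sqrt{s(n)}$ for the gap between
consecutive sizes, and expected $s(n)$ to be the true order. This was established by van den Berg
and Conijn. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}\textbf{(\cite{BC13})}\label{thm:gaps}
Given $k\in\mathbb N$ and $\delta>0$, there are $\varepsilon>0$ and $N\in\mathbb N$ such that
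\[
 \prob\left(\exists i\le k-1:\ |\cC_n^{(i)}|-|\cC_n^{(i+1)}|\le\varepsilon s(n)\right)<\delta
 \qquad\text{for every } n\ge N.
\]
\end{theorem}

\noindent\textbf{Remarks:} {\it
(i) The proof in \cite{BC13}, which refines that in \cite{J03}, passes from large size to large
diameter, and uses lowest crossings to show that a cluster of large diameter contains many
circuits. Conditionally on the configuration outside the circuits, its size is a sum of independent
variables. These are shown to be non-degenerate, by means of a theorem on spanning clusters, and an
inequality of Le Cam and Esseen is applied to the sum. None of these steps is needed here.

(ii) We also cut $\Lambda_n$ into boxes of radius $t$, a small multiple of $n$, but we only count
them. The number $W$ of boxes that are cut off from their surroundings by closed edges has standard
deviation at most of order $n/t$. A large cluster is spread over many more than $n/t$ boxes, and
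cutting off any one of them makes it smaller. If cluster sizes were likely to fall in a given short
interval, a suitable increasing function of the sizes would therefore be more strongly correlated
with $W$ than Cauchy--Schwarz allows.

(iii) Bounding fluctuations from below through the response to many small local changes is an old
idea; see \cite{CCFS86,WA90} and, for the probabilities of short intervals, \cite{Ch19}. What we add
is a way to apply it to cluster sizes, in Proposition \ref{prop:main}. The auxiliary estimates are
of a standard kind and are credited where they appear.}

\medskip
The second result of \cite{BC13} comes out of the same proposition.

\begin{theorem}\textbf{(\cite{BC13})}\label{thm:interval}
Given $x,\delta>0$, there is an $\varepsilon>0$ such that, for every $n\in\mathbb N$,
\[
 \prob\big(\Lambda_n\text{ has a cluster }\cC\text{ with } xs(n)<|\cC|<(x+\varepsilon)s(n)\big)<\delta .
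\]
\end{theorem}

\section{Notation and Preliminaries}

\subsection{Preliminaries}

The letters $c$ and $C$ stand for universal positive constants that may change from one occurrence
to the next, and $\|\cdot\|$ is the maximum norm. We set $\pi(0)=1$. Besides the FKG inequality,
we take two classical facts from the percolation literature. Both are also among the inputs of
\cite{BC13}.

\begin{theorem}\textbf{(RSW; see \cite{G99}, Section 11.7)}\label{thm:rsw}
There is a $\rho>0$ such that, for every integer $t\ge1$, the events
$\{\Lambda_t\nleftrightarrow\partial\Lambda_{2t}\}$ and
$\{\Lambda_{2t}\setminus\Lambda_t\text{ contains an open circuit around }\Lambda_t\}$
each have probability at least $\rho$.
\end{theorem}

\begin{theorem}\textbf{(\cite{BK85}, \cite{BCKS01})}\label{thm:ratio}
For $1\le m\le n$ we have $\pi(m)\le C(n/m)^{1/2}\pi(n)$.
\end{theorem}

Write $\bC(V)$ for the set of clusters of $V$, and $\cC_V(v)$ for the one containing $v$. For
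$D\subset V$, the event $\{D\in\bC(V)\}$ depends only on edges with an endpoint in $D$. When it
occurs, the other clusters of $V$ are exactly the clusters of $V\setminus D$, which do not depend on
those edges. So, for any function $F$ of two sets,
\begin{equation}\label{eq:remove}
 \E\sum_{\substack{\cD,\,\cC\in\bC(V)\\ \cD\ne\cC}}F(\cD,\cC)
 =\sum_{D\subset V}\prob(D\in\bC(V))\ \E\sum_{\cC\in\bC(V\setminus D)}F(D,\cC).
\end{equation}

\subsection{Clusters have few vertices in a small box}

The following is a simple case of the moment computations in \cite{K86,N88,BCKS99}.

\begin{lemma}\label{lem:moment}
For all finite $V\subset\Z^2$, all $z\in\Z^2$ and all integers $1\le r\le n$,
\[
 \E\sum_{\cC\in\bC(V)}|\cC\cap\Lambda_r(z)|^3\le C\,(r/n)^{9/2}\,s(n)^3 .
\]
In particular,
\begin{equation}\label{eq:cubes}
 \E\sum_{\cC\in\bC(V)}|\cC|^3\le C s(n)^3\qquad\text{if } V\subset\Lambda_n .
\end{equation}
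\end{lemma}

\proof
The sum counts the triples $(u,v,w)$ of vertices of $\Lambda_r(z)$ that lie in a common cluster. At
the cost of a factor $6$ we may restrict to triples with
$i:=\|u-v\|\le j:=\|u-w\|\le\|v-w\|$. The boxes around $u,v,w$ with radii
$\lfloor i/3\rfloor,\lfloor i/3\rfloor,\lfloor j/3\rfloor$ have no edges in common. If the three
vertices are connected, each is connected to the boundary of its own box. By independence and
Theorem \ref{thm:ratio} (and $\pi(0)\le2\pi(1)$), this has probability
\[
 \pi(\lfloor i/3\rfloor)^2\,\pi(\lfloor j/3\rfloor)\le\frac{Cn^{3/2}\pi(n)^3}{(i+1)(j+1)^{1/2}} .
\]
There are at most $Cr^2(i+1)(j+1)$ triples with given $i$ and $j$. Hence the expectation is at most
\[
 Cr^2n^{3/2}\pi(n)^3\sum_{i,j=0}^{2r}(j+1)^{1/2}\le Cr^{9/2}n^{3/2}\pi(n)^3=C(r/n)^{9/2}s(n)^3,
\]
as claimed. \qed

\subsection{There are many large clusters}

The next lemma is known from \cite{BCKS01}, and \cite{BC13} quotes it from there. We include the
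usual argument only to show that Theorems \ref{thm:rsw} and \ref{thm:ratio} suffice for it as well.

\begin{lemma}\label{lem:kth}
Given $k\in\mathbb N$ and $\delta>0$, there is an $x\in(0,1]$ such that
$\prob(|\cC_n^{(k)}|<xs(n))<\delta$ for all sufficiently large $n$.
\end{lemma}

\proof
Let $t\ge1$ and $L=|\cC_{2t}^{(1)}|$. An open circuit around $\Lambda_t$ in
$\Lambda_{2t}\setminus\Lambda_t$ joins all $v\in\Lambda_t$ with
$v\leftrightarrow\partial\Lambda_{2t}$ into one cluster of $\Lambda_{2t}$. By FKG, therefore,
$\E L\ge\rho t^2\pi(3t)=\rho s(3t)/9$. Also $\E L^2\le(\E L^3)^{2/3}\le Cs(3t)^2$ by
\eqref{eq:cubes}. The Paley--Zygmund inequality gives $\prob(L\ge c_0s(3t))\ge c_0$ for a universal
$c_0\in(0,1)$. The event $\{\Lambda_{2t}\nleftrightarrow\partial\Lambda_{4t}\}$ is independent of
$L$, so with probability at least $c_0\rho$ both events occur. They depend only on edges in
$\Lambda_{4t}$, and together they imply that $\Lambda_{4t}$ contains an entire open cluster of
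$\Z^2$ of size at least $c_0s(3t)$.

Choose $m$ so that a binomial$(m,c_0\rho)$ variable is less than $k$ with probability less than
$\delta$. For $n\ge5m$ and $t=\lfloor n/(5m)\rfloor$, the box $\Lambda_n$ contains $m$ disjoint
translates of $\Lambda_{4t}$, whence $\prob(|\cC_n^{(k)}|<c_0s(3t))<\delta$. Since $\pi$ is
non-increasing, $s(3t)\ge(3t/n)^2s(n)\ge s(n)/(12m^2)$. Take $x=c_0/(12m^2)$. \qed

\section{Proof of Theorems \ref{thm:gaps} and \ref{thm:interval}}

\subsection{Clusters with size in a given short interval}

The main step is the following bound. It holds for every subset of the box, which will allow us to
apply it to the complement of a cluster.

\begin{proposition}\label{prop:main}
Let $0<2\varepsilon\le x\le1$ and $n\ge2/\varepsilon$. For all $V\subset\Lambda_n$ and
$a\ge xs(n)$, the number $Y$ of clusters of $V$ with size in $[a,a+\varepsilon s(n)]$ satisfies
\[
 \E Y\le Cx^{-5/2}\varepsilon^{1/7}.
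\]
\end{proposition}

\proof
Write $s=s(n)$ and $h=\varepsilon s$, so that $h\le a/2$. Let $\varphi$ be the continuous function
that is $0$ up to $a-h$, has slope $1$ on $[a-h,a+h]$, and is $2h$ from there on. Define
\[
 Z=Z(V)=\sum_{v\in V}\varphi(|\cC_V(v)|)=\sum_{\cC\in\bC(V)}|\cC|\,\varphi(|\cC|).
\]
Let $t\in[1,n/2]$ be an integer, to be chosen at the end. The boxes $\Lambda_t(z)$,
$z\in(2t+1)\Z^2$, partition $\Z^2$. Below, $B$ ranges over the at most $C(n/t)^2$ of them that meet
$\Lambda_n$, and $B'$ is the concentric box of radius $2t$. Put
\[
 I_B=\mathbf 1\{B\nleftrightarrow\partial B'\},\qquad W=\sum_B I_B .
\]

\smallskip\noindent\emph{The variances.}
The variable $I_B$ depends only on edges in $B'$, and $B'$ meets at most $8$ of the other enlarged
boxes. Hence $\Var W\le C(n/t)^2$. Next, expand $Z^2$ as a sum over pairs of clusters. By
\eqref{eq:remove}, the pairs of distinct clusters contribute
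\[
 \sum_{D\subset V}\prob(D\in\bC(V))\,|D|\,\varphi(|D|)\ \E Z(V\setminus D)\le(\E Z)^2
\]
to $\E Z^2$, because $Z(V\setminus D)\le Z(V)$. (This is the argument of
\cite[Lemma 7.1]{BCHSS05}.) As $\varphi$ is at most $2h$ and vanishes below $a/2$, we get from
\eqref{eq:cubes} that
\[
 \Var Z\le\E\sum_{\cC\in\bC(V)}|\cC|^2\varphi(|\cC|)^2
 \le\frac{8h^2}{a}\,\E\sum_{\cC\in\bC(V)}|\cC|^3\le\frac{Ch^2s^3}{a}.
\]

\smallskip\noindent\emph{The covariance.}
For each $B$ define
\[
 |\cC|_B=\max\{|\cC\setminus B|,\ |\cC\cap B'|\},\qquad Z_B=\sum_{v\in V}\varphi(|\cC_V(v)|_B).
\]
If $I_B=1$, every cluster avoids $B$ or is contained in $B'$, and so $Z_B=Z$. Moreover, $Z_B$ is an
increasing function of the configuration and $I_B$ is a decreasing one. By FKG,
\[
 \E[ZI_B]=\E[Z_BI_B]\le\E Z_B\ \E I_B .
\]
Since $Z_B\le Z$ and $\E I_B\ge\rho$, this gives $-\Cov(Z,I_B)\ge\rho\,\E[Z-Z_B]$. Summing over $B$
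and using Cauchy--Schwarz,
\begin{equation}\label{eq:cov}
 \rho\sum_B\E[Z-Z_B]\le-\Cov(Z,W)\le\sqrt{\Var Z\,\Var W}\le C\,\frac{hs^{3/2}}{a^{1/2}}\cdot\frac nt .
\end{equation}

\smallskip\noindent\emph{Comparison with $Y$.}
Let $\cC$ be a cluster with $a\le|\cC|\le a+h$. For every $B$,
\begin{equation}\label{eq:onebox}
 |\cC\cap B|\le\big(\varphi(|\cC|)-\varphi(|\cC|_B)\big)+h^{-2}|\cC\cap B'|^3 .
\end{equation}
Indeed, both terms on the right are non-negative. If $|\cC\cap B'|>h$, the second one is at least
$|\cC\cap B|$. If $|\cC\cap B'|\le h$, then $|\cC\setminus B|\ge a-h\ge h$, so
$|\cC|_B=|\cC\setminus B|$. This number and $|\cC|$ both lie in the interval where $\varphi$ has
slope $1$, so the first term equals $|\cC\cap B|$.

Sum \eqref{eq:onebox} over $B$ and over the $Y$ clusters in question. Each of them has at least $a$
vertices, and $Z-Z_B=\sum_{\cC\in\bC(V)}|\cC|\,(\varphi(|\cC|)-\varphi(|\cC|_B))$ is a sum of
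non-negative terms. Thus
\[
 aY\le\frac1a\sum_B(Z-Z_B)+\frac1{h^2}\sum_B\sum_{\cC\in\bC(V)}|\cC\cap B'|^3 .
\]
Take expectations, and apply \eqref{eq:cov} and Lemma \ref{lem:moment} with $r=2t$. As
$h=\varepsilon s$ and $a\ge xs$,
\[
 \E Y\le C\,\frac{hs^{3/2}}{a^{5/2}}\cdot\frac nt+C\,\frac{s^3}{ah^2}\Big(\frac tn\Big)^{5/2}
 \le Cx^{-5/2}\left(\varepsilon\,\frac nt+\varepsilon^{-2}\Big(\frac tn\Big)^{5/2}\right).
\]
Finally, choose $t=\lfloor\varepsilon^{6/7}n/2\rfloor$, which lies in $[1,n/2]$ because
$n\ge2/\varepsilon$. Then each term in the last bracket is at most $4\varepsilon^{1/7}$. \qed

\subsection{Proof of Theorem \ref{thm:gaps}}

By Lemma \ref{lem:kth}, fix $x\in(0,1]$ such that $\prob(|\cC_n^{(k)}|<xs(n))<\delta/2$ for all large
$n$. Let $\varepsilon\le x/2$ and $n\ge2/\varepsilon$. If $|\cC_n^{(k)}|\ge xs(n)$ and the event in
the theorem occurs, then $\Lambda_n$ has distinct clusters $\cD$ and $\cC$ with
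\[
 xs(n)\le|\cD|\le|\cC|\le|\cD|+\varepsilon s(n).
\]
Apply \eqref{eq:remove}, and then Proposition \ref{prop:main} with $V=\Lambda_n\setminus D$ and
$a=|D|$. This shows that the expected number of such pairs is at most
\[
 Cx^{-5/2}\varepsilon^{1/7}\ \E\big|\{\cD\in\bC(\Lambda_n):|\cD|\ge xs(n)\}\big|
 \le Cx^{-11/2}\varepsilon^{1/7},
\]
where the last step is \eqref{eq:cubes}. For $\varepsilon$ small enough, depending only on $x$ and
$\delta$, this is less than $\delta/2$. \qed

\subsection{Proof of Theorem \ref{thm:interval}}

Use Proposition \ref{prop:main} with $V=\Lambda_n$, $a=xs(n)$, and $\min(x,1)$ in the role of $x$.
It provides an $\varepsilon_0>0$ such that the probability in the theorem is less than $\delta$
whenever $\varepsilon\le\varepsilon_0$ and $n\ge2/\varepsilon_0$. Now take
$\varepsilon\le\varepsilon_0$ so small that, for each of the finitely many remaining $n$, the open
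interval $(xs(n),(x+\varepsilon)s(n))$ contains no integer. \qed

\end{document}
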